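\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\OB}{\mathcal{O}_B}
\newcommand{\DA}{\mathcal{D}_A}
\newcommand{\DB}{\mathcal{D}_B}
\newcommand{\FA}{\mathcal{F}_A}
\newcommand{\FB}{\mathcal{F}_B}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\imp}{$\Longrightarrow$}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{Orbits, tails and eventual conjugacy of Markov shifts:\\
a direct proof of a theorem of Matsumoto}
\author{Claude}
\date{Autonomous unpublished manuscript}

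\begin{document}
\maketitle

\begin{abstract}
Matsumoto characterized eventual conjugacy of irreducible one-sided Markov shifts
by uniformly continuous orbit equivalence, by Cuntz--Krieger algebras and by
continuous full groups. We give a short self-contained proof that works for
matrices of any period. Each characterization is reduced to one condition on
orbits and tails, which is handled by Baire's theorem and the pigeonhole principle.
\end{abstract}

\section{Introduction and Preliminaries}

Throughout, $A$ and $B$ are irreducible, non permutation square matrices with
entries in $\{0,1\}$. Notation introduced for $A$ is also used for $B$, and
juxtaposition of maps means composition. If $A$ has size $N$, its one-sided
topological Markov shift consists of the space
\[
X_A=\{(x_n)_{n\in\N}\in\{1,\dots,N\}^{\N}\mid A(x_n,x_{n+1})=1\text{ for all }n\}
\]
and the map $\sigma_A$ that deletes the first letter. An admissible word $\mu$
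has length $|\mu|$ and cylinder set $U_\mu$. Two points $x,y$ lie in the same
\emph{orbit} if $\sigma_A^k(x)=\sigma_A^l(y)$ for some $k,l\in\Zp=\{0,1,\dots\}$.
They lie in the same \emph{tail class} if this holds with $k=l$.

The continuous full group $\Gamma_A$ is the group of homeomorphisms $\gamma$ of
$X_A$ satisfying $\sigma_A^{k(x)}(\gamma(x))=\sigma_A^{l(x)}(x)$ for some
continuous $k,l:X_A\to\Zp$. Its subgroup $\Gamma_A^{\AF}$ consists of those
$\gamma$ with $\sigma_A^K\gamma=\sigma_A^K$ for some $K\in\N$.

The Cuntz--Krieger algebra $\OA$ is the universal $C^*$-algebra on partial
isometries $S_1,\dots,S_N$ with $\sum_jS_jS_j^*=1$ and
$S_i^*S_i=\sum_jA(i,j)S_jS_j^*$. Put $S_\mu=S_{\mu_1}\cdots S_{\mu_n}$ for
$\mu=\mu_1\cdots\mu_n$. The projections $S_\mu S_\mu^*$ generate the diagonal
$\DA$. The gauge action is given by $\rho^A_t(S_i)=e^{2\pi\sqrt{-1}t}S_i$ for
$t\in\T=\mathbb{R}/\Z$, and $\FA$ is its fixed point algebra.

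\begin{definition}[\cite{MaPacific}, \cite{MaMZ}, \cite{Ma}]
Let $h:X_A\to X_B$ be a homeomorphism. Each condition below is imposed both on
$h$ and, with $A$ and $B$ exchanged, on $h^{-1}$.
\begin{enumerate}
\item $h$ is a \emph{continuous orbit equivalence} if there are continuous
$k,l:X_A\to\Zp$ with $\sigma_B^{k(x)}(h(\sigma_A(x)))=\sigma_B^{l(x)}(h(x))$
for all $x\in X_A$.
\item $h$ is a \emph{uniformly continuous orbit equivalence} if, in addition,
for each $\gamma\in\Gamma_A^{\AF}$ there is $K\in\N$ with
$\sigma_B^Kh\gamma=\sigma_B^Kh$.
\item $h$ is an \emph{eventual conjugacy} if
$\sigma_B^Kh\sigma_A=\sigma_B^{K+1}h$ for some $K\in\N$.
\end{enumerate}
\end{definition}

The equivalence of (i)--(vi) below is the main theorem of Matsumoto's paper
\cite[Theorem 1.5]{Ma}. We add condition (vii), through which our proof runs.

\begin{theorem}\label{thm:main}
For irreducible, non permutation matrices $A,B$ with entries in $\{0,1\}$,
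the following conditions are equivalent.
\begin{enumerate}
\item[\textup{(i)}] There is an eventual conjugacy $X_A\to X_B$.
\item[\textup{(ii)}] There is a uniformly continuous orbit equivalence $X_A\to X_B$.
\item[\textup{(iii)}] Some isomorphism $\Phi:\OA\to\OB$ satisfies $\Phi(\DA)=\DB$
and $\Phi\rho^A_t=\rho^B_t\Phi$ for all $t\in\T$.
\item[\textup{(iv)}] Some isomorphism $\Phi:\OA\to\OB$ satisfies $\Phi(\DA)=\DB$
and $\Phi(\FA)=\FB$.
\item[\textup{(v)}] Some group isomorphism $\xi:\Gamma_A\to\Gamma_B$ satisfies
$\xi(\Gamma_A^{\AF})=\Gamma_B^{\AF}$.
\item[\textup{(vi)}] Some homeomorphism $h:X_A\to X_B$ satisfies
$h\Gamma_Ah^{-1}=\Gamma_B$ and $h\Gamma_A^{\AF}h^{-1}=\Gamma_B^{\AF}$.
\item[\textup{(vii)}] Some homeomorphism $h:X_A\to X_B$ has the following two
properties, and $h^{-1}$ has them with $A$ and $B$ exchanged:
\begin{enumerate}
\item[\textup{(a)}] if $x,y$ lie in the same orbit, so do $h(x),h(y)$;
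\item[\textup{(b)}] for each $n\in\N$ there is $m\in\N$ such that
$\sigma_A^n(x)=\sigma_A^n(y)$ implies $\sigma_B^m(h(x))=\sigma_B^m(h(y))$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{Ma} draws on the description of continuous orbit equivalence
by diagonals and full groups \cite{MaPacific}, on identities and positivity for
its cocycles \cite{MMKyoto}, \cite{MMETDS}, on a spatial realization theorem
\cite{MaIsrael}, and on the equivalence of (i) and (iii) \cite{MaMZ}.
Carlsen and Rout \cite{CR} extended this last equivalence to graph algebras by
means of groupoids. We use none of these results. The saving comes from the
fact that (a) asks for no continuity of the exponents $k,l$. This makes (vii)
easy to deduce from the other conditions, and Baire's theorem recovers the
continuity afterwards.

The period of $A$ needs attention. The argument in the 2016 preprint of
\cite{Ma} asserts that a uniformly continuous orbit equivalence is itself an
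eventual conjugacy, and that only scalars in $\OA$ commute with $\FA$. Both
assertions can fail when $A$ is not primitive (Section 3). We obtain the theorem
for every period by correcting $h$ with an element of $\Gamma_A$. The journal
lists a corrigendum to \cite{Ma} whose text we have not seen, so we claim no
priority on this point.

Several ideas are borrowed. The tail invariance of $l-k$ is the idea behind
(ii) \imp\ (i) in \cite{Ma}. The representation on $\ell^2(X_A)$ is used as in
\cite{MaPacific}, and a correction by a full group element occurs, under a
different hypothesis, in \cite[Theorem 6.6]{MaCoh}. Baire's theorem and the
comparison of two enumerations of an orbit are familiar tools in the orbit
equivalence of homeomorphisms (cf.\ \cite{BT}). Lemma \ref{lem:supp} and the
proof of (v) \imp\ (vi) condense the argument of Fremlin \cite[384D]{Fr} and
Matui \cite[Section 3]{Matui}. That implication also follows from Rubin's
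theorem \cite{Rubin}, and we prove it only to be self-contained.

\medskip

We end the section with the standard facts we need and one lemma.

\step{(F1)} $X_A$ is a Cantor set. The map $\sigma_A$ is finite-to-one and
surjective, but not injective. Only countably many points are eventually periodic.

\step{(F2)} Let $p$ be the period of $A$. The alphabet splits into classes $I_n$,
$n\in\Z/p\Z$, such that letters of $I_n$ are followed only by letters of
$I_{n+1}$, and $A^p$ is primitive on each $I_n$ \cite[Section 4.5]{LM}.
For $n\in\Z$ we call the clopen set $X_n=\{x\in X_A\mid x_1\in I_{n\bmod p}\}$ a
\emph{piece}. Then $\sigma_A(X_n)=X_{n+1}$, and each tail class lies in one piece.
If $U_\mu\subset X_n$ and $L$ is a large multiple of $p$, then $\mu$ extends to
a word of length $L+1$ ending in any given letter of $I_n$. Overwriting the first
$L$ letters of each point therefore gives a map
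\begin{equation}\label{eq:r}
r:X_n\to U_\mu\quad\text{with}\quad\sigma_A^Lr=\sigma_A^L .
\end{equation}
In particular, each tail class is dense in its piece.

\step{(F3)} $\OA$ is simple, it is the closed linear span of the $S_\mu S_\nu^*$,
and $\FA$ is the closed linear span of those with $|\mu|=|\nu|$ \cite{CK}.
Let $\{e_x\}$ be the standard basis of $\ell^2(X_A)$. Setting $S_ie_x=e_{ix}$ if
$A(i,x_1)=1$, and $S_ie_x=0$ otherwise, defines a representation of $\OA$.
It is faithful by simplicity, and we identify $\OA$ with its image. Then $\DA$
is $C(X_A)$ acting by multiplication.

\medskip

Suppose that the words $\mu,\nu$ have the same last letter and
$U_\mu\cap U_\nu=\emptyset$. The \emph{swap} $s_{\mu,\nu}\in\Gamma_A$ exchanges
$\mu z$ with $\nu z$ and fixes all other points. It lies in $\Gamma_A^{\AF}$ if
$|\mu|=|\nu|$. If $x\neq y$ and $\sigma_A^k(x)=\sigma_A^l(y)$, then
\begin{equation}\label{eq:swap}
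y=s_{\mu,\nu}(x),\qquad \mu=x_1\cdots x_{k+j},\quad\nu=y_1\cdots y_{l+j},
\end{equation}
for all large $j$, and already for $j=1$ when $k=l$.

Put $\supp\gamma=\{x\mid\gamma(x)\neq x\}$ and
$\Gamma_A(W)=\{\gamma\in\Gamma_A\mid\supp\gamma\subset W\}$.
By (F1) and (F2), a neighbourhood of a point contains infinitely many points of
its tail class. Hence the supports of the swaps in $\Gamma_A^{\AF}$ form a base
of the topology. For the same reason, if $W$ is open and nonempty, then
$\Gamma_A(W)$ contains a copy of the symmetric group $\mathfrak S_3$, permuting
three small cylinders.

\begin{lemma}\label{lem:supp}
Let $s\in\Gamma_A$ be an involution with clopen support $E$, and let $Z$ be its
centralizer in $\Gamma_A$. Let $Q$ be the set of $g\in\Gamma_A$ that centralize
every abelian normal subgroup of $Z$. Then, for $\gamma\in\Gamma_A$,
\[
\supp\gamma\subset E\iff\gamma\text{ commutes with }g^2\text{ for every }g\in Q.
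\]
\end{lemma}

\begin{proof}
For an $s$-invariant clopen set $V\subset E$, let $s_V$ be $s$ on $V$ and the
identity elsewhere. The $s_V$ form an abelian normal subgroup of $Z$. So each
$g\in Q$ preserves every $V=\supp s_V$, and hence every pair $\{x,s(x)\}$ with
$x\in E$. Thus $g^2$ is the identity on $E$, which proves the forward implication.

Next let $H$ be an abelian normal subgroup of $Z$. Suppose that $u\in H$ moves
a point outside $E$, and choose a nonempty open set $W$ disjoint from
$E\cup u(W)$. For $a\in\Gamma_A(W)\subset Z$, the commutator $a(ua^{-1}u^{-1})$
lies in $H$ and agrees with $a$ on $W$. This makes $\Gamma_A(W)$ abelian, which
it is not. Hence every such $H$ is supported in $E$, and so
$\Gamma_A(X_A\setminus E)\subset Q$.

Finally, if $\gamma$ moves a point outside $E$, choose a nonempty open set $W$
disjoint from $E\cup\gamma(W)$, and $g\in\Gamma_A(W)$ of order $3$. Then
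$g\in Q$, and $\gamma g^2\gamma^{-1}\neq g^2$ because their supports are
nonempty and disjoint.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The implications (iii) \imp\ (iv) and (vi) \imp\ (v) are immediate. We show that
(i) implies (ii), (iii) and (vi), that (v) implies (vi), that each of (ii), (iv)
and (vi) implies (vii), and that (vii) implies (i). All hypotheses are symmetric
in $A$ and $B$, so whatever we verify for $h$ also holds for $h^{-1}$.

\step{(i) \imp\ (ii) and (vi):}
Let $\sigma_B^Kh\sigma_A=\sigma_B^{K+1}h$. By induction,
$\sigma_B^Kh\sigma_A^k=\sigma_B^{K+k}h$ for all $k$, so
\[
\sigma_A^k(y)=\sigma_A^l(x)\quad\Longrightarrow\quad
\sigma_B^{K+k}(h(y))=\sigma_B^{K+l}(h(x)).
\]
Taking $y=\gamma(x)$ with $\gamma$ in $\Gamma_A$ or in $\Gamma_A^{\AF}$ gives
both (ii) and (vi).

\step{(i) \imp\ (iii):}
With $h$ and $K$ as above, let $\Phi$ be conjugation by the unitary
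$e_x\mapsto e_{h(x)}$. Clearly $\Phi(\DA)=\DB$. Fix a letter $i$ and define
$g(y)=h(i\,h^{-1}(y))$ on the clopen set $Y=h(\sigma_A(U_i))$. Then $\Phi(S_i)$
sends $e_y$ to $e_{g(y)}$ for $y\in Y$, and to $0$ otherwise. Since
$\sigma_B^{K+1}g=\sigma_B^K$ on $Y$, we have
\[
\Phi(S_i)=\sum_{|\alpha|=K+1,\ |\beta|=K}
S_\alpha S_\beta^*\,\chi_{U_\beta\cap g^{-1}(U_\alpha)},
\]
where $\alpha,\beta$ are words of $X_B$. This element lies in $\OB$, and
$\rho^B_t$ multiplies it by $e^{2\pi\sqrt{-1}t}$. Hence $\Phi(\OA)\subset\OB$
and $\Phi\rho^A_t=\rho^B_t\Phi$. By symmetry $\Phi(\OA)=\OB$.

\step{(v) \imp\ (vi):}
An element of $\Gamma_A^{\AF}$ changes only a bounded number of initial letters,
so its support is clopen. Let $J_A$ be the set of $\Gamma_A$-conjugates of
involutions in $\Gamma_A^{\AF}$. Then $\xi(J_A)=J_B$, and
$\mathcal B_A=\{\supp s\mid s\in J_A\}$ is a base of nonempty clopen sets.
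Lemma \ref{lem:supp} expresses inclusion of supports in group theoretic terms,
so $\supp s\mapsto\supp\xi(s)$ is a well defined order isomorphism
$\mathcal B_A\to\mathcal B_B$.

Finitely many members of $\mathcal B_A$ have a common point exactly when they
have a lower bound in $\mathcal B_A$. So the order isomorphism preserves the
maximal families with the finite intersection property. By compactness these are
the families $\{E\in\mathcal B_A\mid x\in E\}$, one for each $x\in X_A$.
We obtain a bijection $h:X_A\to X_B$ with $h(\supp s)=\supp\xi(s)$ for $s\in J_A$,
and $h$ is a homeomorphism because it maps a base onto a base. For
$\gamma\in\Gamma_A$, both $h\gamma$ and $\xi(\gamma)h$ map $\supp s$ onto
$\supp\xi(\gamma s\gamma^{-1})$ for all $s\in J_A$. Hence
$\xi(\gamma)=h\gamma h^{-1}$, and (vi) follows.

\step{(ii) or (vi) \imp\ (vii):}
Under (ii), the points $h(x)$ and $h(\sigma_A(x))$ lie in the same orbit, which
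gives (a). Under (vi), (a) follows from \eqref{eq:swap}, as
$hs_{\mu,\nu}h^{-1}\in\Gamma_B$. In either case, given $n$, there is $m$ such
that $\sigma_B^mhs_{\mu,\nu}=\sigma_B^mh$ for all of the finitely many swaps with
$|\mu|=|\nu|=n+1$. By \eqref{eq:swap} this is (b).

\step{(iv) \imp\ (vii):}
Let $h$ be the homeomorphism with $\Phi(f)=f\circ h^{-1}$ for $f\in\DA$.
Suppose that $\sigma_A^k(x)=\sigma_A^l(y)$. Put $v=S_\nu S_\mu^*$, where
$\mu=x_1\cdots x_k$ and $\nu=y_1\cdots y_l$. For $f\in\DA$, the element $v^*fv$
lies in $\DA$ and takes the value $f(y)$ at $x$. So the vector
$\eta=\Phi(v)e_{h(x)}$ satisfies
\[
\sum_{w\in X_B}f(h^{-1}(w))\,|\eta(w)|^2
=\langle\Phi(v^*fv)e_{h(x)},e_{h(x)}\rangle=f(y)
\qquad\text{for all }f\in C(X_A).
\]
Thus $|\eta|^2$ is the point mass at $h(y)$, and
$|\langle\Phi(v)e_{h(x)},e_{h(y)}\rangle|=1$.

Choose a finite linear combination $b$ of operators $S_\alpha S_\beta^*\in\OB$,
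depending only on $(\mu,\nu)$, with $\|b-\Phi(v)\|<1$. Then
$\langle be_{h(x)},e_{h(y)}\rangle\neq0$, so
\[
\sigma_B^{|\beta|}(h(x))=\sigma_B^{|\alpha|}(h(y))
\quad\text{for some pair $(\alpha,\beta)$ occurring in $b$.}
\]
This proves (a). If $k=l=n$, then $\Phi(v)\in\FB$, and we may choose $b$ with
$|\alpha|=|\beta|$ in every term. There are only finitely many pairs $(\mu,\nu)$
of length $n$, so these lengths are bounded. This proves (b).

\step{(vii) \imp\ (i):}
Write $X=X_A$, $\sigma=\sigma_A$ and $T=h^{-1}\sigma_Bh$. The maps $\sigma$ and
$T$ have the same orbits and the same tail classes. For maps $f,g$ from a set
into $X$, write $f\approx g$ if $\sigma^Kf=\sigma^Kg$ for some $K$. By (b),
\begin{equation}\label{eq:approx}
f\approx g\iff T^Kf=T^Kg\ \text{ for some }K.
\end{equation}
So $\approx$ is preserved by composition on the left with $\sigma$ or with $T$.
Say that a map $g$ from a subset of $X$ into $X$ has \emph{degree} $d\in\Z$ if
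$\sigma^Kg=\sigma^{K+d}$ for all large $K$. Degrees add under composition and
change sign under inversion. The pieces $X_n$ are those of (F2).

\medskip\noindent\emph{Step 1: $T$ has a degree on each piece.}
By (a), the closed sets $\{x\in X_n\mid\sigma^kT(x)=\sigma^l(x)\}$, $k,l\in\Zp$,
cover $X_n$. By Baire's theorem one of them contains a cylinder $U_\mu$.
Take $r:X_n\to U_\mu$ as in \eqref{eq:r}. Then $r\approx\id$, so on $X_n$
\[
\sigma^kT\approx\sigma^kTr=\sigma^lr\approx\sigma^l .
\]

\noindent\emph{Step 2: two enumerations of the tail classes in an orbit.}
Call $n\in\Z$ a \emph{cut} if $\sigma:X_{n-1}\to X_n$ is not injective.
Cuts exist by (F1), and we number the pieces so that $0$, and hence every
multiple of $p$, is a cut. Choose $x\in X_0$ that is eventually periodic for
neither $\sigma$ nor $T$. The sets
\[
C_n=\{y\in X\mid\sigma^K(y)=\sigma^{K+n}(x)\text{ for all large }K\},\qquad n\in\Z,
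\]
list the tail classes in the orbit of $x$ without repetition. We have
$\sigma(C_n)=C_{n+1}$, and $C_n$ is dense in $X_n$. The same construction with
$T$ lists the same classes, so there is a bijection $\theta:\Z\to\Z$ with
$T(C_{\theta(m)})=C_{\theta(m+1)}$. A map of degree $d$ on $X_n$ sends $C_n$
into $C_{n+d}$. Taking closures and using Step 1, we get
\begin{equation}\label{eq:theta}
T:X_{\theta(m)}\to X_{\theta(m+1)}\ \text{ is onto and has degree }\
\theta(m+1)-\theta(m).
\end{equation}

\noindent\emph{Step 3: $\theta$ never crosses a cut backwards.}
Suppose that $\theta(m+1)<n\le\theta(m)$, and put $d=\theta(m)-\theta(m+1)$.
By \eqref{eq:theta}, $\sigma^dT$ maps $X_{\theta(m)}$ onto itself with degree $0$.
For large $K$ it therefore maps each fibre of $\sigma^K|_{X_{\theta(m)}}$ onto
itself. These fibres are finite, so $\sigma^dT$ is injective on $X_{\theta(m)}$.
It is a composite of surjections, one of which is $\sigma:X_{n-1}\to X_n$.
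Hence that map is injective, and $n$ is not a cut.

Consequently, for each cut $n$, the set $\{m\mid\theta(m)\ge n\}$ is a half line
$\{m\mid m\ge n'\}$. For cuts $n_1<n_2$, the bijection $\theta$ maps the integers
in $[n_1',n_2')$ onto those in $[n_1,n_2)$, so $n'-n$ is a constant $e$. Replace
$\theta(m)$ by $\theta(m+e)$. Then \eqref{eq:theta} still holds, and
\begin{equation}\label{eq:cut}
\theta(m)\ge n\iff m\ge n\qquad\text{for every cut $n$ and every $m\in\Z$.}
\end{equation}

\noindent\emph{Step 4: correction of $h$.}
By \eqref{eq:cut}, $\theta$ permutes $\{0,\dots,p-1\}$, and $p\le\theta(p)<2p$.
So $X_{\theta(0)},\dots,X_{\theta(p-1)}$ are all the pieces, and $T$ maps them
onto $X_{\theta(1)},\dots,X_{\theta(p)}$. As $T$ is surjective,
$X_{\theta(p)}=X_{\theta(0)}$, and hence $\theta(p)=\theta(0)+p$.

Also by \eqref{eq:cut}, no cut separates $m$ from $\theta(m)$. So a power of
$\sigma$, or the inverse of one, is a homeomorphism $X_m\to X_{\theta(m)}$ of
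degree $\theta(m)-m$. For $0\le m<p$ these maps combine to a homeomorphism $\tau$
of $X$. Since $\theta(p)-p=\theta(0)$, it maps $X_m$ onto $X_{\theta(m)}$ with
degree $\theta(m)-m$ for $m=p$ as well.

On each $X_m$ with $0\le m<p$, it follows from \eqref{eq:theta} that $T\tau$ and
$\tau\sigma$ both have degree $\theta(m+1)-m$, and that $\tau^{-1}T\tau$ has
degree $1$. Thus $\tau\sigma\approx T\tau$, and by \eqref{eq:approx} we have,
for large $K$,
\[
T^K\tau\sigma=T^{K+1}\tau,\qquad\sigma^K\tau^{-1}T=\sigma^{K+1}\tau^{-1}.
\]
For $\tilde h=h\tau$ these equations read
$\sigma_B^K\tilde h\sigma_A=\sigma_B^{K+1}\tilde h$ and
$\sigma_A^K\tilde h^{-1}\sigma_B=\sigma_A^{K+1}\tilde h^{-1}$.
So $\tilde h$ is an eventual conjugacy, and Theorem \ref{thm:main} is proved.
\qed

\section{Primitive and periodic matrices}

The proof shows that any $h$ as in (vii) becomes an eventual conjugacy after
composition with some $\tau\in\Gamma_A$. If $A$ is primitive, then $p=1$ and every
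integer is a cut. In that case \eqref{eq:cut} gives $\theta=\id$, so $\tau=\id$
and $h$ is already an eventual conjugacy.

For periodic matrices the correction cannot be omitted. Take
\[
A=B=\begin{bmatrix}0&1&1\\1&0&0\\1&0&0\end{bmatrix},
\qquad X_0=U_1,\qquad X_1=U_2\cup U_3 .
\]
Define an involution $h$ of $X_A$ by $h(x)=\sigma_A(x)$ on $X_0$ and $h(x)=1x$
on $X_1$. Then
\[
\sigma_Ah\sigma_A=h\ \text{ on }X_0,\qquad h\sigma_A=\sigma_A^3h\ \text{ on }X_1,
\]
so $h$ is a continuous orbit equivalence. Each $\gamma\in\Gamma_A^{\AF}$ preserves
both pieces, so $h\gamma$ and $h$ have the same degree on each piece. Hence $h$
is a uniformly continuous orbit equivalence. However, $l-k$ equals $-1$ on $X_0$
and $3$ on $X_1$, so $h$ is not an eventual conjugacy. In this example the
projection $\chi_{X_0}=S_1S_1^*$ commutes with $\FA$ and is not a scalar.
Step 4 produces $\tau=h$, and the corrected map $h\tau$ is the identity.

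\end{document}
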